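\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{A short proof of the Helmholtz decomposition of vector fields with bounded mean oscillation in a bounded domain}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giga and Gu established the Helmholtz decomposition, in a bounded $C^3$ domain, of the space $vBMO$ of $BMO$ vector fields whose normal component is controlled at the boundary.
We give a short proof based on one reflection and a comparison with harmonic fields.
It applies to bounded $C^{1,\alpha}$ domains, and it shows that the solenoidal part of every $BMO$ field belongs to $vBMO$.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\mathbf{R}^n$, $n\geq2$, with boundary $\Gamma$ and exterior unit normal $\mathbf{n}$.
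The Helmholtz decomposition writes a vector field $v$ in $\Omega$ as
\[
	v=v_0+\nabla q,
\]
where $v_0$ is divergence free and tangent to $\Gamma$.
It is an orthogonal decomposition in $L^2$, and for smooth $\Omega$ it persists in $L^p$ for $1<p<\infty$ \cite{FM}.
It breaks down in $L^\infty$.
Giga and Gu found a substitute of $BMO$ type, first for the half space \cite{GG1} and then for bounded $C^3$ domains \cite{GG}.
The purpose of this paper is to give an elementary proof of the latter result.

We begin with their space.
Let $B_r(x)$ be the open ball with center $x$ and radius $r$, let $f_B$ be the mean of $f$ over $B$, and let $d(x)=\operatorname{dist}(x,\Gamma)$.
For a scalar or vector valued $f\in L^1_{\mathrm{loc}}(\Omega)$ put
\[
	[f]_{BMO}:=\sup_{\overline{B}\subset\Omega}\frac1{|B|}\int_B|f-f_B|\,dy,
	\qquad
	[f]_b:=\sup_{z\in\Gamma,\ r>0}r^{-n}\int_{\Omega\cap B_r(z)}|f|\,dy,
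\]
where $B$ ranges over balls.
We write $BMO(\Omega)$ for the space of vector fields with $[v]_{BMO}<\infty$, and $vBMO(\Omega)$ for the space of those with finite norm
\[
	\|v\|_{vBMO}:=[v]_{BMO}+[\nabla d\cdot v]_b.
\]
This is the space $vBMO(\Omega)=vBMO^{\infty,\infty}(\Omega)$ of \cite{GG}.
As noted there, restricting the radii in the two suprema only leads to an equivalent norm.

\begin{theorem}\label{M}
Let $\Omega$ be a bounded $C^{1,\alpha}$ domain in $\mathbf{R}^n$, $0<\alpha\leq1$, and set
\begin{align*}
	vBMO_\sigma(\Omega)&:=\{v\in vBMO(\Omega)\mid \operatorname{div}v=0\text{ in }\Omega,\ v\cdot\mathbf{n}=0\text{ on }\Gamma\},\\
	GvBMO(\Omega)&:=\{\nabla q\in vBMO(\Omega)\mid q\in L^1_{\mathrm{loc}}(\Omega)\}.
\end{align*}
Every $v\in vBMO(\Omega)$ has a unique decomposition $v=v_0+\nabla q$ with $v_0\in vBMO_\sigma(\Omega)$ and $\nabla q\in GvBMO(\Omega)$, and
\[
	\|v_0\|_{vBMO}+\|\nabla q\|_{vBMO}\leq C\|v\|_{vBMO}.
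\]
Thus $vBMO(\Omega)=vBMO_\sigma(\Omega)\oplus GvBMO(\Omega)$ is a topological direct sum.
\end{theorem}

The $C^3$ case is \cite[Theorem 1]{GG}.
As in \cite{GG2}, the normal trace of a divergence free field $w$ is the one given by the Gauss formula $\langle w\cdot\mathbf{n},\varphi\rangle=\int_\Omega w\cdot\nabla\varphi\,dy$ for $\varphi\in C^\infty(\overline\Omega)$.
Throughout, $\Omega$ is as in Theorem \ref{M}, and $C$ denotes constants depending only on $\Omega$ and $\alpha$.

The proof in \cite{GG} builds a volume potential by a Neumann series in normal coordinates.
It then corrects the boundary values, using the trace theorem of \cite{GG2} and estimates for the Neumann function and the single layer potential.
The later extensions to unbounded domains \cite{GG3}, \cite{GG4} rest on this construction.
From another direction, Dong, Yang and Yang \cite[Theorem 1.1]{DYY} proved a global $BMO$ estimate for the gradient in the Neumann problem, allowing variable coefficients and boundaries rougher than $C^{1,\alpha}$.
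The Dirichlet problem had been treated by Acquistapace \cite{Ac}.
The theorem of \cite{DYY} controls $[\nabla q]_{BMO}$ but does not address $[\nabla d\cdot\nabla q]_b$.
Its proof uses flattening of the boundary, $W^{1,p}$ estimates and the characterization of multipliers of $BMO$.

We use none of these results.
Besides basic facts on $H^1$ and harmonic functions, we need only the following two classical theorems.
Jones \cite[Theorem 1]{Jo} proved that a $BMO$ function $f$ in a uniform domain, in particular in a bounded Lipschitz domain, has an extension $\tilde f$ with $[\tilde f]_{BMO(\mathbf{R}^n)}\leq C[f]_{BMO}$.
(He uses cubes, which give an equivalent seminorm; see \cite{St}.)
The John--Nirenberg inequality \cite{JN} gives $\int_B|\tilde f-\tilde f_B|^2\,dy\leq C|B|[\tilde f]_{BMO(\mathbf{R}^n)}^2$.
Together they yield, for $v\in BMO(\Omega)$ and every ball $B\subset\mathbf{R}^n$,
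\begin{equation}\label{JN}
	\min_{c\in\mathbf{R}^n}\int_{\Omega\cap B}|v-c|^2\,dy\leq C|B|\,[v]_{BMO}^2.
\end{equation}
In particular $BMO(\Omega)\subset L^2(\Omega)^n$.

Our plan is to take the decomposition from $L^2$ and to estimate $v_0$ rather than $\nabla q$.
The subspace $G:=\{\nabla q\mid q\in H^1(\Omega)\}$ is closed in $L^2(\Omega)^n$ by the Poincar\'e inequality.
Let $P$ be the orthogonal projection onto $G^\perp$.

\begin{theorem}[Estimate for the solenoidal part]\label{S}
For all $v\in BMO(\Omega)$,
\[
	\|Pv\|_{vBMO}\leq C[v]_{BMO}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{M} admitting Theorem \ref{S}]
Since $C^\infty(\overline\Omega)$ is dense in $H^1(\Omega)$, the Gauss formula shows that $vBMO_\sigma(\Omega)=vBMO(\Omega)\cap G^\perp$.
We also have $GvBMO(\Omega)=vBMO(\Omega)\cap G$.
Indeed, if $q\in L^1_{\mathrm{loc}}(\Omega)$ and $\nabla q\in L^2$, the truncations $\max\{-k,\min\{q,k\}\}$ lie in $H^1(\Omega)$ and their gradients tend to $\nabla q$ in $L^2$.
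Hence the only possible decomposition is $v_0=Pv$, $\nabla q=v-Pv$.
Theorem \ref{S} bounds the first term in $vBMO(\Omega)$, and the triangle inequality bounds the second.
\end{proof}

Theorem \ref{S} comes from two lemmas.
Given a center $x$, we write $B_r=B_r(x)$, and for $W\in L^2(B_r)^n$ we set
\begin{gather*}
	\|W\|_r:=\Bigl(\frac1{|B_r|}\int_{B_r}|W|^2\,dy\Bigr)^{1/2},\\
	\osc_rW:=\min_{c\in\mathbf{R}^n}\|W-c\|_r,\qquad
	\delta_r(W):=\min_{p\in H^1(B_r)}\|W-\nabla p\|_r.
\end{gather*}
The first lemma says that $Pv$ extends across $\Gamma$ to a divergence free field which is nearly a gradient at every scale.

\begin{lemma}[Divergence free extension]\label{E}
There is $r_0=r_0(\Omega)\in(0,1]$ with the following property.
If $[v]_{BMO}\leq1$ and $x\in\overline\Omega$, then there is a divergence free $W\in L^2(B_{r_0}(x))^n$ such that $W=Pv$ in $\Omega\cap B_{r_0}(x)$, $\|W\|_{r_0}\leq C$ and
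\begin{equation}\label{D}
	\delta_r(W)\leq C\bigl(1+r^\alpha\|W\|_r\bigr)\quad\text{for}\quad 0<r\leq r_0.
\end{equation}
\end{lemma}

A divergence free gradient is harmonic, and the second lemma is a quantitative form of this fact.

\begin{lemma}[Comparison with a harmonic field]\label{H}
If $W\in L^2(B_r)^n$ is divergence free in $B_r$, then
\begin{align*}
	\|W\|_{r/2}&\leq\|W\|_r+2^{n/2}\delta_r(W),\\
	\osc_{r/2}W&\leq\tfrac12\osc_rW+2^{n/2}\delta_r(W).
\end{align*}
\end{lemma}

Iterating these inequalities bounds $\osc_rW$ for all $r\leq r_0$.
This single bound controls both parts of the $vBMO$ norm, because the normal component of $W$ is odd.

The ingredients have well-known origins.
Comparison with harmonic functions on shrinking balls is Campanato's method \cite{Ca}, which also underlies \cite{Ac} and \cite{DYY}.
Extending the tangential part evenly and the normal part oddly, and deducing the bound for $[\,\cdot\,]_b$ from oddness, are ideas taken from \cite{GG1} and \cite{GG}.
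Our extension is the Piola transform under the usual reflection in a graph.
The simplification comes from applying these devices to $Pv$, which satisfies a homogeneous boundary condition and is unchanged when a constant vector is subtracted from $v$.

In Section \ref{sec:ext} we prove Lemma \ref{E}.
In Section \ref{sec:osc} we prove Lemma \ref{H} and then Theorem \ref{S}.

\section{Construction of a divergence free extension}\label{sec:ext}

\subsection{Reflection in a graph}\label{REF}

Since $\Gamma$ is compact and $C^{1,\alpha}$, we can fix $r_0\in(0,1]$ and $L>0$ as follows.
For each $z\in\Gamma$ there are orthonormal coordinates $y=(y',y_n)$ with origin at $z$ in which
\[
	\Omega\cap B_{4r_0}(0)=\{y\in B_{4r_0}(0)\mid y_n>h(y')\},
\]
where $h\in C^1(\mathbf{R}^{n-1})$, $h(0')=0$ and $|\nabla'h(y')|\leq\min\{1/2,L|y'|^\alpha\}$.
(Write $\Gamma$ as a graph over its tangent plane at $z$ and cut off the graph function.)
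Define
\[
	\sigma(y):=\bigl(y',\,2h(y')-y_n\bigr),\qquad
	J:=D\sigma=\begin{pmatrix}I&0\\2(\nabla'h)^{\mathrm T}&-1\end{pmatrix}.
\]
The map $\sigma$ is a volume preserving $C^1$ involution of $\mathbf{R}^n$.
It fixes the graph of $h$ pointwise and exchanges its two sides.
With $|\cdot|$ denoting the operator norm for matrices, we have
\begin{equation}\label{J}
\begin{gathered}
	J\circ\sigma=J,\qquad J^2=I,\qquad |J|\leq2,\\
	|\sigma(y)|\leq2|y|,\qquad |J(y)-J(y)^{\mathrm T}|\leq2L|y|^\alpha.
\end{gathered}
\end{equation}

\subsection{Extension of the solenoidal part}

\begin{proof}[Proof of Lemma \ref{E}]
Write $w:=Pv=v-\nabla q$ with $q\in H^1(\Omega)$.
Constant vectors belong to $G$, so $w=P(v-c)$ for every $c\in\mathbf{R}^n$.
Applying \eqref{JN} to a ball containing $\Omega$, we get
\begin{equation}\label{L2}
	\|w\|_{L^2(\Omega)}\leq C.
\end{equation}
Given $r\leq r_0$, choose $c$ by \eqref{JN} for the ball $B_{5r}(x)$, and put $p(y):=c\cdot y-q(y)$.
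Then
\begin{equation}\label{P}
	w-\nabla p=v-c\quad\text{in }\Omega,\qquad
	\int_{\Omega\cap B_{5r}(x)}|v-c|^2\,dy\leq Cr^n.
\end{equation}
If $d(x)\geq r_0$, then $B_{r_0}(x)\subset\Omega$, and $W=w$ has all the required properties.

Suppose that $d(x)<r_0$.
We use the coordinates of Section \ref{REF} at a point of $\Gamma$ nearest to $x$, so that $|x|=d(x)$.
Both $B_{r_0}(x)$ and its image under $\sigma$ lie in $B_{4r_0}(0)$.
We may therefore define
\begin{equation}\label{W}
	W:=\begin{cases}
	w&\text{in }B_{r_0}(x)\cap\Omega,\\
	J\,(w\circ\sigma)&\text{in }B_{r_0}(x)\setminus\overline\Omega.
	\end{cases}
\end{equation}
The bound $\|W\|_{r_0}\leq C$ follows from \eqref{L2}.
For $\varphi\in C_c^\infty(B_{r_0}(x))$ we have $\nabla(\varphi\circ\sigma)=J^{\mathrm T}(\nabla\varphi)\circ\sigma$.
Changing variables by $\sigma$ in the integral over the exterior part gives
\[
	\int_{B_{r_0}(x)}W\cdot\nabla\varphi\,dy
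	=\int_\Omega w\cdot\nabla(\varphi+\varphi\circ\sigma)\,dy=0,
\]
since $w\in G^\perp$.
Hence $W$ is divergence free.

To prove \eqref{D}, let $\tilde p:=p$ in $B_r(x)\cap\Omega$ and $\tilde p:=p\circ\sigma$ in $B_r(x)\setminus\overline\Omega$.
The two traces on $\Gamma$ agree, so $\tilde p\in H^1(B_r(x))$.
In $B_r(x)\cap\Omega$ we have $W-\nabla\tilde p=v-c$.
In $B_r(x)\setminus\overline\Omega$ we have $w\circ\sigma=JW$, and so
\begin{align*}
	W-\nabla\tilde p&=J\,(w\circ\sigma)-J^{\mathrm T}(\nabla p)\circ\sigma\\
	&=(J-J^{\mathrm T})JW+J^{\mathrm T}(v-c)\circ\sigma.
\end{align*}
If $y\in B_r(x)\setminus\overline\Omega$, then $|x|=d(x)<r$, so that $|y|<2r$ and $\sigma(y)\in\Omega\cap B_{5r}(x)$.
Thus \eqref{J} and \eqref{P} give $\|W-\nabla\tilde p\|_r\leq Cr^\alpha\|W\|_r+C$, which proves \eqref{D}.
\end{proof}

\section{Estimates for the solenoidal part}\label{sec:osc}

\subsection{Comparison with harmonic fields}

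\begin{proof}[Proof of Lemma \ref{H}]
Let $H$ be the orthogonal projection of $W$ onto $\{\nabla p\mid p\in H^1(B_r)\}$ in $L^2(B_r)^n$.
This projection is a contraction and fixes constant vectors, so
\[
	\|H\|_r\leq\|W\|_r,\qquad \osc_rH\leq\osc_rW.
\]
Moreover,
\[
	\|W-H\|_{r/2}\leq2^{n/2}\|W-H\|_r=2^{n/2}\delta_r(W).
\]
Since $W-H$ is orthogonal to gradients, $\operatorname{div}H=\operatorname{div}W=0$.
Hence $H$ is the gradient of a harmonic function.
Expand $H=\sum_{j\geq0}H_j$, where the components of $H_j$ are homogeneous harmonic polynomials of degree $j$ in $y-x$.
The series converges locally uniformly in $B_r$, and its terms are orthogonal on every ball centered at $x$ \cite[Chapter 5]{ABR}.
For $s<r$, and by passing to the limit also for $s=r$, we obtain
\[
	\|H\|_s^2=\sum_{j\geq0}(s/r)^{2j}\|H_j\|_r^2,\qquad
	(\osc_sH)^2=\sum_{j\geq1}(s/r)^{2j}\|H_j\|_r^2.
\]
Thus $\|H\|_{r/2}\leq\|H\|_r$ and $\osc_{r/2}H\leq\frac12\osc_rH$.
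The triangle inequality completes the proof.
\end{proof}

\subsection{$BMO$ estimate}

We now prove Theorem \ref{S}.
By homogeneity it suffices to assume $[v]_{BMO}\leq1$ and to show $\|w\|_{vBMO}\leq C$ for $w=Pv$.
In both suprema defining this norm, the balls of radius $r>r_0/2$ are controlled by \eqref{L2}.
It remains to consider $r\leq r_0/2$.

Fix $x\in\overline\Omega$ and take $W$ from Lemma \ref{E}.
Put $r_k:=2^{-k}r_0$, $a_k:=\|W\|_{r_k}$ and $b_k:=\osc_{r_k}W$.
Lemmas \ref{E} and \ref{H} give $b_0\leq a_0\leq C$ and
\[
	a_{k+1}\leq(1+Cr_k^\alpha)a_k+C,\qquad
	b_{k+1}\leq\tfrac12b_k+C(1+r_k^\alpha a_k).
\]
The product $\prod_k(1+Cr_k^\alpha)$ converges, so the first inequality yields $a_k\leq C(k+1)$.
Hence $r_k^\alpha a_k\leq C$, and the second inequality then yields $b_k\leq C$.
Passing from $r_k$ to a radius in $(r_{k+1},r_k]$ costs at most a factor $2^{n/2}$.
Therefore
\begin{equation}\label{K}
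	\osc_rW+r^\alpha\|W\|_r\leq C\quad\text{for}\quad0<r\leq r_0,
\end{equation}
with $C$ independent of $x$.
If $B_r(x)\subset\Omega$, then $W=w$ in this ball, and the mean oscillation of $w$ over it is at most $\osc_rW$.
This proves $[w]_{BMO}\leq C$.

\subsection{Estimate for the normal component}

Let $x\in\Gamma$ and $r\leq r_0/2$.
We use the coordinates with origin at $x$ and the field $W$ of \eqref{W}.
Put $N(y):=(-\nabla'h(y'),1)$ and $e_n:=(0',1)$.
For $y\in\Omega\cap B_r$ we have $\sigma(y)\in B_{2r}\setminus\overline\Omega$, and so
\[
	W(y)-W(\sigma(y))=\bigl(I-J(y)\bigr)w(y)=2\bigl(N(y)\cdot w(y)\bigr)e_n.
\]
The function $d$ is Lipschitz.
At each point $y\in\Omega\cap B_r$ where it is differentiable, $\nabla d(y)$ is the interior unit normal $N(y^*)/|N(y^*)|$ at a point $y^*\in\Gamma$ nearest to $y$.
Since $|y^*|\leq2|y|<2r$, both $\nabla d(y)$ and $N(y)$ are within $Cr^\alpha$ of $e_n$.
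Consequently
\[
	|\nabla d\cdot w|\leq\tfrac12|W-W\circ\sigma|+Cr^\alpha|W|
	\quad\text{a.e.\ in }\Omega\cap B_r.
\]
We bound $|W-W\circ\sigma|$ by $|W-c|+|W\circ\sigma-c|$ with $c=W_{B_{2r}}$, and integrate.
As $\sigma$ preserves volume, \eqref{K} gives
\[
	r^{-n}\int_{\Omega\cap B_r}|\nabla d\cdot w|\,dy
	\leq C\bigl(\osc_{2r}W+r^\alpha\|W\|_r\bigr)\leq C.
\]
Hence $[\nabla d\cdot w]_b\leq C$.
This proves Theorem \ref{S}, and with it Theorem \ref{M}. \qed

\end{document}
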